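# Face numbers of the typical Poisson hyperplane cell in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The typical cell of a stationary and isotropic Poisson hyperplane tessellation in $\mathbb R^d$ has the expected face numbers of a cube, and in particular $2^d$ vertices on average. We prove that the logarithm of its vertex number is nevertheless only of order $d^{2/3}$, and that its $f$-vector has the exponential profile of a simplex. This disproves a central limit theorem proposed by Kabluchko. We also obtain matching tail bounds for the vertex number, and explicit limit laws for the volume, the mean width and the number of faces of every codimension $o(d)$. All these laws are governed by a single random variable, the inradius.

## 1. Main results

### 1.1. The typical cell

Let $(u_i,s_i)$ be the points of a Poisson process on $\mathbb S^{d-1}\times\mathbb R$ whose intensity is the product of the uniform distribution and Lebesgue measure. The hyperplanes $\{\langle u_i,x\rangle=s_i\}$ cut $\mathbb R^d$ into simple polytopes. The *typical cell* $\mathcal Z_d^{\rm typ}$ is a random polytope whose law, up to translations, is the limiting empirical distribution of the cells in a growing window [18, Chapter 10].

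Write $f_k$ for the number of $k$-dimensional faces. It is classical that
$$
\mathbb E f_k(\mathcal Z_d^{\rm typ})=2^{d-k}\binom dk. \tag{1.1}
$$
From a formula of Miles and Schneider [17], Kabluchko [12, Section 1.7] deduced that $\mathbb Ef_0^2(\mathcal Z_d^{\rm typ})=(\pi+2+o(1))^d$. He conjectured that $\frac1d\log f_0(\mathcal Z_d^{\rm typ})$ satisfies a large deviation principle with speed $d$ and a non-degenerate rate function. He also proposed that $\log f_0(\mathcal Z_d^{\rm typ})$ has Gaussian fluctuations of order $\sqrt d$.

High-dimensional asymptotics of *expected* face numbers are known for Poisson zero cells [10, 12] and for random cones [7]. Irlbeck, Kabluchko and Müller [11] proved laws of large numbers for the typical Poisson–Voronoi cell. Kabluchko [13] found limit laws for face numbers of cones cut out by $d+O(1)$ random hyperplanes. For fixed $d$, the tail of the facet number of $\mathcal Z_d^{\rm typ}$ was studied in [1]. We are not aware of an earlier limit law for a face number of $\mathcal Z_d^{\rm typ}$ as $d\to\infty$.

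Our results are expressed through
$$
\mathcal E_d:=2\cdot\operatorname{inradius}(\mathcal Z_d^{\rm typ}).
$$
In every dimension, $\mathcal E_d$ has the law of a standard exponential variable $\mathcal E$; see [18, Section 10.4]. The letters $c,C$ denote positive absolute constants, which may change from line to line. We assume $d\ge2$, and "w.h.p." means "with probability tending to $1$ as $d\to\infty$".

### 1.2. The number of vertices

**Theorem 1.1.** *(a) W.h.p.,*
$$
c\,\mathcal E_d^{1/3}d^{2/3}\le\log f_0(\mathcal Z_d^{\rm typ})\le C\,\mathcal E_d^{1/3}d^{2/3}.
$$
*(b) For all $d\geq 2$ and $0\le t\le cd$,*
$$
c\,e^{-Ct^3/d^2}\le\mathbb P[\log f_0(\mathcal Z_d^{\rm typ})\ge t]\le C\,e^{-ct^3/d^2}.
$$

Thus almost all cells have subexponentially many vertices, and the mean $2^d$ comes from an exponentially small fraction of the cells.

**Corollary 1.2.** *(a) The mean and the standard deviation of $\log f_0(\mathcal Z_d^{\rm typ})$ are both of order $d^{2/3}$. No affine normalization of this variable converges to a non-degenerate normal law.*

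*(b) Every sequence of dimensions tending to infinity has a subsequence along which $\frac1d\log f_0(\mathcal Z_d^{\rm typ})$ satisfies a large deviation principle with speed $d$. Every rate function $\mathcal I$ obtained in this way satisfies*
$$
cx^3\le\inf_{y\ge x}\mathcal I(y)\le Cx^3,\qquad 0\le x\le c.
$$

Part (a) disproves the central limit theorem proposed in [12]. Part (b) confirms the conjectured speed and non-degeneracy. It falls short of the full large deviation conjecture, because we do not prove that $\mathcal I$ is independent of the subsequence.

### 1.3. Faces of arbitrary dimension

For $0\le q\le d$ we compare the number of faces of codimension $q$ with that of a simplex. Put
$$
\rho_q:=\frac{f_{d-q}(\mathcal Z_d^{\rm typ})}{\binom{d+1}{q}},
\qquad
\varphi_q(a):=\sum_{j=0}^q\binom qj\frac{a^{j/2}}{\Gamma(1+j/2)}.
$$

**Theorem 1.3.** *(a) For fixed $q$, we have $\rho_q-\varphi_q(\mathcal E_d)\to0$ in probability.*

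*(b) For every $\varepsilon>0$ there is $\delta>0$ such that, if $q=q(d)\to\infty$ and $q\le\delta d$, then w.h.p.*
$$
\left|\frac{\log\rho_q}{\frac32(2\mathcal E_d\,q^2)^{1/3}}-1\right|\le\varepsilon .
$$
*In particular, if $q\to\infty$ and $q=o(d)$, the limit law is Weibull:*
$$
\lim_{d\to\infty}\mathbb P[\log\rho_q>xq^{2/3}]=e^{-4x^3/27},\qquad x\ge0.
$$
*(c) For every sequence $q\to\infty$ with $q\le d$, w.h.p.*
$$
c(\mathcal E_d\,q^2)^{1/3}\le\log\rho_q\le C(\mathcal E_d\,q^2)^{1/3}.
$$

**Example 1.4.** The facet number does not concentrate around its mean $2d$. By (a), it has a shifted Rayleigh limit:
$$
\lim_{d\to\infty}\mathbb P[f_{d-1}(\mathcal Z_d^{\rm typ})>(1+x)d]=e^{-\pi x^2/4},\qquad x\ge0.
$$
If $k/d\to x\in(0,1)$, then (c) gives
$$
\tfrac1d\log f_k(\mathcal Z_d^{\rm typ})\longrightarrow-x\log x-(1-x)\log(1-x)\quad\text{in probability}.
$$
This is the profile of the simplex, whereas (1.1) gives that of the cube.

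### 1.4. Volume, mean width and diameter

**Theorem 1.5.** *Let $\gamma$ be Euler's constant. In probability,*
$$
\frac{\operatorname{vol}(\mathcal Z_d^{\rm typ})^{1/d}}{\mathcal E_d}\to\frac{e^{(3+\gamma)/2}}{\sqrt\pi},
\qquad
\frac{\operatorname{meanwidth}(\mathcal Z_d^{\rm typ})}{d\sqrt{\mathcal E_d}}\to\frac2{\sqrt\pi}.
$$
*Moreover, w.h.p. $c\,\mathcal E_d^{1/3}d^{7/6}\le\operatorname{diam}(\mathcal Z_d^{\rm typ})\le C\,\mathcal E_d^{1/3}d^{7/6}$.*

This contrasts with the Poisson–Voronoi cell, whose inradius, mean width and diameter are asymptotically deterministic and of the same order [11].

### 1.5. The exponent $2/3$

Here is the idea behind the upper bound. The cell lies in a very elongated simplex circumscribed about its inball. The expected number of $k$-tuples of further hyperplanes meeting in this simplex is roughly $(C\mathcal E_d\,d^2\log d/k^3)^k$. This suggests $k\approx d^{2/3}$, up to a logarithm. The logarithm comes from rare configurations, which we exclude one scale at a time.

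**Open question 1.6.** Does $(\mathcal E_d\,d^2)^{-1/3}\log f_0(\mathcal Z_d^{\rm typ})$ converge in probability to a constant? We expect this question, like the uniqueness of $\mathcal I$, to be related to free energies of non-convex perceptron models; see [3] and the references there.

## 2. Proofs

### 2.1. A Gaussian description of the typical cell

Let $\gamma_d$ be the standard Gaussian measure on $\mathbb R^d$. Let $\chi_k$ be the length of a standard Gaussian vector in $\mathbb R^k$, and put $\mu_k:=\mathbb E\chi_k$.

Let $\eta$ be a Poisson process on $\mathbb R^d\times\mathbb R$ with intensity $\frac12\gamma_d({\rm d}g)\,{\rm d}t$. After dilation by $\mu_d/2$, the hyperplanes $\{\langle g,x\rangle=t\}$, $(g,t)\in\eta$, form the process of Section 1.1.

Given a cell, replace $(g,t)$ by $(-g,-t)$ where necessary, so that the cell satisfies all the constraints $\langle g,x\rangle\le t$. Its *depth* is
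$$
\max_x\ \min_{(g,t)}\ (t-\langle g,x\rangle),
$$
where redundant constraints are included. Almost surely the maximum is attained at a unique point, the *centre*. There the minimum is attained by exactly $d+1$ constraints, the *contacts*. Their normals contain $0$ in the interior of their convex hull.

Consider the following independent objects:

- a standard exponential variable $r$;
- a $(d+1)\times d$ matrix $Y$ with rows $y_0,\dots,y_d$, whose density with respect to Gaussian measure is proportional to $\mathbf 1\{0\in\operatorname{conv}(y_0,\dots,y_d)\}\,|\det(Y,\mathbf 1)|$, where $\mathbf 1$ in the determinant is the all-ones column;
- a unit rate Poisson process $0<t_1<t_2<\cdots$ and independent standard Gaussian vectors $g_1,g_2,\dots$.

For $a\ge0$ put
$$
S_a:=\{x:Yx\le a\mathbf 1\},\qquad
Z_a^T:=\{x\in S_a:\langle g_j,x\rangle\le a+t_j\text{ whenever }t_j\le T\},
$$
and $Z_a:=Z_a^\infty$. We call the hyperplanes $\{\langle g_j,x\rangle=a+t_j\}$ *outer*. They are distributed as the hyperplanes of $\eta$ with $|t|>a$. For fixed $a>0$, all hyperplanes involved are almost surely in general position. Let $\theta_0,\dots,\theta_d$ be the barycentric coordinates of $0$ with respect to $y_0,\dots,y_d$.

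Part (a) of the next lemma is a Gaussian version of the inball representation of Miles and Calka [2; 18, Section 10.4].

**Lemma 2.1.** *(a) Seen from the centre of the typical cell, the constraints are distributed as those defining $Z_r$. Thus we may take $\mathcal Z_d^{\rm typ}=\frac{\mu_d}2Z_r$.*

*(b) We may write $\theta_i=\lambda_i/\Lambda$ with $\Lambda=\sum_i\lambda_i$, where the law of $\lambda$ is obtained as follows: take $\lambda_i=(d+1)|\xi_i|$ with independent standard normal $\xi_i$, and reweight by $\Lambda$. Given $\lambda$, the map $Y:\mathbb R^d\to\lambda^\perp$ has density proportional to $(\det Y)^2e^{-\|Y\|_{\rm HS}^2/2}$.*

*(c) $\mathcal E_d/r\to1$ in probability.*

*Proof.* (a) Apply the Mecke formula to the $d+1$ contacts. Write their right-hand sides as $Yz+r\mathbf 1$, where $z$ is the centre and $r$ is the depth. This substitution has Jacobian $|\det(Y,\mathbf 1)|$. The other points of $\eta$ must satisfy $|t-\langle g,z\rangle|>r$. This event has probability $e^{-r}$, and conditionally on it they form the outer process.

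(b) Let $\nu$ be a unit normal to the column space of $Y$. Then $0\in\operatorname{conv}(y_i)$ means that $\nu$ can be chosen nonnegative. In that case $|\det(Y,\mathbf 1)|=|\det Y|\sum_i\nu_i$. The linear Blaschke–Petkantschin formula [18, Theorem 7.2.1] contributes a second factor $|\det Y|$. So $\nu$ has density proportional to $\sum_i\nu_i$ on the positive part of the sphere, as does $\lambda/|\lambda|$, and the conditional law of $Y$ is as stated.

(c) Under Gaussian measure conditioned on $0\in\operatorname{conv}(y_i)$, the lengths $|y_i|$ are still $\chi_d$-distributed. Under this measure, $D=|\det(Y,\mathbf 1)|$ is a product of independent factors $\chi_2,\dots,\chi_{d+1}$ and $\sum_i\nu_i\in[1,\sqrt{d+1}]$. Since $\mu_k^2\ge k^2/(k+1)$, we have $\mathbb ED^2\le(d+2)^2(\mathbb ED)^2$. By Cauchy–Schwarz, exponentially unlikely events remain so after reweighting by $D$. Hence w.h.p. all $|y_i|$ lie between $(1-\varepsilon)\sqrt d$ and $(1+\varepsilon)\sqrt d$.

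Averaging the contact inequalities with weights $\theta_i$ shows that the inradius of $Z_a$ is at most $a/\min_i|y_i|$. Conversely, the centred ball of radius $a/((1+\varepsilon)\sqrt d)$ lies in $S_a$ w.h.p. The expected number of outer hyperplanes meeting it is
$$
a\,\mathbb E\Big(\frac{\chi_d}{(1+\varepsilon)\sqrt d}-1\Big)_+\to0.
$$
Since $\mu_d\sim\sqrt d$, the claim follows. $\square$

Let $\mathbb P_0$ be the measure under which $\lambda$ is not reweighted and all conditional laws given $\lambda$ are unchanged. By Cauchy–Schwarz, every event $A$ satisfies
$$
\mathbb P[A]\le2\,\mathbb P_0[A]^{1/2}. \tag{2.1}
$$
In particular, $\Lambda/d^2\to\sqrt{2/\pi}$ in probability.

By dominated convergence, a statement that holds w.h.p. for each fixed $a>0$ also holds w.h.p. for $a=r$. We use this and Lemma 2.1(c) to pass from $Z_a$ to $\mathcal Z_d^{\rm typ}$.

### 2.2. Integral geometry and Gaussian comparison

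For a compact convex set $K$, let $h_K$ be its support function and $V_k(K)$ its intrinsic volumes. Put
$$
w(K):=\int h_K\,{\rm d}\gamma_d,\qquad R(K):=\max_{x\in K}|x|,\qquad p_k:=\frac{\pi^{k/2}}{2^k\,\Gamma(1+k/2)}.
$$
Let $U_k(K)$ be the expected number of $k$-element sets of hyperplanes of $\eta$ with a common point in $K$. If $G$ is a standard Gaussian $k\times d$ matrix, the Mecke and Kubota formulas give
$$
U_k(K)=\frac{\mathbb E\operatorname{vol}_k(GK)}{2^kk!}=\frac{p_kV_k(K)}{(2\pi)^{k/2}} .
$$
In particular, $U_1=w$. In this notation, the formula for the mean intrinsic volumes of the typical cell [18, Theorem 10.3.3] reads
$$
\mathbb EU_k(Z_r)=\binom dk. \tag{2.2}
$$

**Lemma 2.2.** *For compact convex $K\subset\lambda^\perp$ determined by $\lambda$,*
$$
\mathbb E[U_k(Y^{-1}K)\mid\lambda]\le V_k(K)/k!.
$$

*Proof.* Condition on $\lambda$. The law of $GY^{-1}$ is invariant under rotations of $\lambda^\perp$. Kubota's formula therefore gives $\mathbb E\operatorname{vol}_k(GY^{-1}K)=b_kV_k(K)$, with $b_k$ independent of $K$.

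To compute $b_k$, let $K$ be a $k$-dimensional unit cube. The matrix $YY^\top$ on $\lambda^\perp$ is Wishart with $d+2$ degrees of freedom. Hence a $k\times k$ principal block of its inverse is inverse Wishart with $k+2$ degrees of freedom [16, Section 3.2]. So $\operatorname{vol}_k(Y^{-1}K)$ is distributed as $(\chi_3\cdots\chi_{k+2})^{-1}$, with independent factors. Since $\mathbb E\chi_i^{-1}=1/\mu_{i-1}$,
$$
b_k=\frac{\mu_1\cdots\mu_k}{\mu_2\cdots\mu_{k+1}}\le1.\qquad\square
$$

We also need the following form of Gordon's inequality.

**Lemma 2.3.** *Let $R(K)\le R$, let $\mathcal Y\subset\mathbb S^{n-1}$ be compact, and let $\tau\in\mathbb R^n$. For a standard Gaussian $n\times d$ matrix $G$, put*
$$
D:=\min_{y\in\mathcal Y}\big(h_K(G^\top y)+\langle\tau,y\rangle\big).
$$
*Then, with $\xi$ standard Gaussian in $\mathbb R^n$,*
$$
\mathbb ED\ge w(K)+\mathbb E\min_{y\in\mathcal Y}\langle\tau+R\xi,y\rangle,\qquad\operatorname{Var}D\le R^2.
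$$

*Proof.* With independent standard Gaussians $\zeta\in\mathbb R$ and $g\in\mathbb R^d$, compare the processes $\langle Gx,y\rangle+R\zeta$ and $\langle g,x\rangle+R\langle\xi,y\rangle$. The covariance of the first minus that of the second is
$$
(R^2-\langle x,x'\rangle)(1-\langle y,y'\rangle).
$$
This is nonnegative, and it vanishes for $y=y'$. Under these conditions, Gordon's theorem [8, Theorem 1.1] says that $\min_y\max_x$ of the first process stochastically dominates that of the second, also after a common deterministic shift. This gives the first claim. The second follows from the Gaussian Poincaré inequality, as $D$ is $R$-Lipschitz in $G$. $\square$

Suppose $0\in K$, and take $\tau=0$ and $\mathcal Y=\mathbb S^{k-1}$. Then $GK$ contains the centred ball of radius $D$. Jensen's inequality gives the lower bound in
$$
\frac{p_k}{k!}\big(w(K)-\sqrt k\,R(K)\big)_+^k\le U_k(K)\le\frac{p_k}{k!}\,w(K)^k. \tag{2.3}
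$$
The upper bound is the inequality $V_k\le V_1^k/k!$ of Chevet and McMullen [4, 14].

Finally, bounding the expected maximum of $f_0(P)$ Gaussian variables gives, for every polytope $P$,
$$
\log f_0(P)\ge\frac{w(P)^2}{2R(P)^2}. \tag{2.4}
$$
This way of bounding vertex numbers goes back to Figiel, Lindenstrauss and Milman [6].

### 2.3. The upper bound for the number of vertices

**Proposition 2.4.** *There is an absolute constant $C_0\ge1$ with the following property. Let $a>0$, $m\ge\log(d+1)$ and $T=C_0(m+a)$. On the event $\mathcal A:=\{a\Lambda\le m^3\}$, outside a set of probability at most $Ce^{-m}$:*

*(i) no point of $S_a$ lies on more than $C_0m$ outer hyperplanes;*

*(ii) $f_0(Z_a)\le e^{C_0m}$;*

*(iii) $R(Z_a^T)\le T$.*

*Proof.* The map $x\mapsto a\mathbf 1-Yx$ sends $S_a$ onto the simplex
$$
\Sigma:=\{s\in[0,\infty)^{d+1}:\langle\lambda,s\rangle=a\Lambda\}.
$$
For $I\subset\{0,\dots,d\}$, let $\Sigma_I$ be the face on which $s_i=0$ for $i\notin I$, and let $F_I$ be the corresponding face of $S_a$. Let $N_k(I)$ count the $k$-element sets of outer hyperplanes with a common point in $F_I$, with $N_k(\varnothing)=0$. By Lemma 2.2,
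$$
\mathbb E[N_k(I)\mid\lambda]\le V_k(\Sigma_I)/k!. \tag{2.5}
$$
Throughout the proof we work on $\mathcal A$.

*Step 1: a generating function.* Hadwiger's formula [9] states that
$$
\sum_kV_k(K)=\int e^{-\pi\operatorname{dist}(x,K)^2}\,{\rm d}x.
$$
Apply it to $u\Sigma_I\subset\mathbb R^I$, where $u>0$. For every $\beta>0$,
$$
\pi\operatorname{dist}(x,u\Sigma_I)^2\ge\sum_{i\in I}\min_{s\ge0}\Big(\pi(x_i-s)^2+\frac{\lambda_is}\beta\Big)-\frac{um^3}\beta .
$$
Splitting the next integral at $x=y/(2\pi)$ gives
$$
\int_{\mathbb R}e^{-\min_{s\ge0}(\pi(x-s)^2+ys)}\,{\rm d}x\le1+\psi(y),\qquad\psi(y):=\frac{e^{-y^2/(4\pi)}}y .
$$
Now use (2.5) and $1/k!\le e^vv^{-k}$, and take $u=z/v$. For all $z,v,\beta>0$ we obtain
$$
\sum_kz^k\,\mathbb E[N_k(I)\mid\lambda]\le\exp\Big(v+\frac{zm^3}{v\beta}\Big)\prod_{i\in I}\big(1+\psi(\lambda_i/\beta)\big). \tag{2.6}
$$

To average over $\lambda$, put $[f]:=\int_0^\infty\min(f,\sqrt f)\,{\rm d}y$ for $f\ge0$. This functional is subadditive, and $[\psi]<\infty$. Under $\mathbb P_0$ the $\lambda_i$ are independent with density at most $1/(d+1)$. Therefore
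$$
\mathbb E_0\prod_i(1+f(\lambda_i))^{1/2}\le e^{[f]}.
$$
Suppose that $X\ge0$ satisfies $\mathbb E[X\mid\lambda]\le A\prod_i(1+f(\lambda_i))$ on $\mathcal A$. The conditional Markov inequality, the bound $\min(1,x)\le\sqrt x$, and (2.1) then give
$$
\mathbb P[X\ge b,\ \mathcal A]\le2\big(Ae^{2[f]}/b\big)^{1/4}. \tag{2.7}
$$
Apply this to $X=\sum_ke^kN_k(\{0,\dots,d\})$, using (2.6) with $v=\beta=m$. We get $X\le e^{Cm}$ outside probability $2e^{-m}$, which proves (i).

*Step 2: vertices use few large weights.* For $\ell\in\mathbb N$ let $H_\ell:=\{i:\lambda_i>e^\ell m\}$ and $z=e^\ell$. Define
$$
X_\ell:=\sum_{I'\subset H_\ell^c}\ \sum_kz^{k-|I'|}N_k(I'\cup H_\ell).
$$
Apply (2.6) with $v=m\sqrt\ell$ and $\beta=zm/\ell$, and sum over $I'$. This gives
$$
\mathbb E[X_\ell\mid\lambda]\le e^{2m\sqrt\ell}\prod_i(1+f(\lambda_i)),
$$
where
$$
f(y)=\Big(\frac1z+\frac m{\ell y}\Big)\mathbf 1_{\{y\le zm\}}+\psi(y/\beta)\mathbf 1_{\{y>zm\}}.
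$$
Uniformly in $\ell$,
$$
[f]\le m+\frac m\ell(2+\ell+\log\ell)+\frac{e^\ell m}\ell\int_\ell^\infty\psi(y)\,{\rm d}y\le Cm.
$$
By (2.7), we have $X_\ell\le e^{C'm\sqrt\ell}$ for all $\ell$, outside probability $2\sum_\ell e^{-m\sqrt\ell}\le Ce^{-m}$. Here $C'$ is an absolute constant.

Call $(I,J)$ a *node* if $J$ is a set of $|I|-1$ outer hyperplanes meeting in $F_I$. A node determines a single point, and every vertex of $Z_a$ or $Z_a^T$ arises from a node. The existence of the node $(I,J)$ implies $X_\ell\ge z^{|I\cap H_\ell|-1}$, as one sees by taking $I'=I\setminus H_\ell$.

Let $I^\circ$ be $I$ without the index whose weight $\lambda_i$ is largest. Call $I$ *tame* if
$$
|I^\circ\cap H_\ell|\le C'm/\sqrt\ell\qquad\text{for all }\ell\in\mathbb N.
$$
Tameness depends only on $\lambda$. We have shown that, outside probability $Ce^{-m}$, every node has tame $I$.

*Step 3: counting tame nodes.* Put
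$$
\omega(y):=\prod_{\ell\geq1:\ y>e^\ell m}\Big(1+\frac1\ell\Big)^2\ \ge\ \max\{1,\log(y/m)\}^2.
$$
For tame $I$,
$$
\prod_{i\in I^\circ}\omega(\lambda_i)\le\exp\Big(2C'm\sum_\ell\ell^{-3/2}\Big)\le e^{Cm}.
$$
Moreover, with $k=|I|-1$,
$$
V_k(\Sigma_I)=\frac{(a\Lambda)^k}{k!}\,\frac{(\sum_{i\in I}\lambda_i^2)^{1/2}}{\prod_{i\in I}\lambda_i}\le\sqrt{d+1}\,\frac{m^{3k}}{k!}\prod_{i\in I^\circ}\frac1{\lambda_i}.
$$
Each set $I^\circ$ comes from at most $d+1\le e^m$ sets $I$. Also $m^{2k}/k!^2\le e^{2m}$. By (2.5), the number $X$ of tame nodes therefore satisfies
$$
\mathbb E[X\mid\lambda]\le e^{Cm}\prod_{i=0}^d\Big(1+\frac m{\lambda_i\omega(\lambda_i)}\Big). \tag{2.8}
$$
The function $f(y)=m/(y\omega(y))$ has $[f]\le4m$. Hence (2.7) and Step 2 prove (ii).

*Step 4: the radius.* Since $T\ge a$, a fixed point $x$ with $|x|>T$ satisfies all outer constraints with $t_j\le T$ with probability
$$
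\exp\Big(-\int_0^T\mathbb P[\,|x|\xi>a+t\,]\,{\rm d}t\Big)\le e^{-T\,\mathbb P[\xi>2]},
$$
where $\xi$ is standard normal. Consider the tame nodes whose point lies in $Z_a^T$ and has norm greater than $T$. By the Mecke formula, their number satisfies (2.8) with this additional factor. For large $C_0$, (2.7) with $b=1$ shows that there are none, outside probability $2e^{-m}$. This proves (iii). $\square$

We record two consequences. First, let $s\ge1$. By Gaussian concentration and (2.1), outside probability $3e^{-s}$ we have $r\le s$ and $\Lambda\le(d+1)(2d+2+s)$. Then $r\Lambda\le C(sd^2+s^3)$. Applying Proposition 2.4 conditionally on $r$ gives
$$
\mathbb P\Big[\log f_0(Z_r)+R(Z_r)>C\big((sd^2)^{1/3}+s\big)\Big]\le Ce^{-s}. \tag{2.9}
$$

Second, fix $a>0$. For the rest of the paper put
$$
M:=(ad^2)^{1/3},\qquad C_1:=2C_0,\qquad T:=C_1M,\qquad w_*:=2d\sqrt{a/\pi}=\tfrac2{\sqrt\pi}M^{3/2}.
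$$
Since $a\Lambda\le M^3$ w.h.p., the following hold w.h.p.:
$$
\log f_0(Z_a)\le T,\qquad R(Z_a^T)\le T,\qquad\text{no point of }Z_a\text{ lies on more than }T\text{ outer hyperplanes.} \tag{2.10}
$$

### 2.4. The mean width

Write $\|\cdot\|_k$ for the $L^k(\mathbb P)$-norm. By (2.9), $\|R(Z_r)\|_k\le C(kd^2)^{1/3}$ for $1\le k\le d$. Combining (2.2) and (2.3) gives
$$
0\le\|w(Z_r)\|_k-\Big(\frac{d!}{(d-k)!\,p_k}\Big)^{1/k}\le Cd\sqrt k\,(k/d)^{1/3}. \tag{2.11}
$$
In particular,
$$
cd\sqrt k\le\|w(Z_r)\|_k\le Cd\sqrt k,\qquad1\le k\le d. \tag{2.12}
$$
For fixed $k$, (2.11) gives $\mathbb E(w(Z_r)/d)^k\to1/p_k$. These are the moments of $2\sqrt{\mathcal E/\pi}$, so $w(Z_r)/d$ converges to this variable in distribution. We now show that the exponential variable in the limit is $r$ itself.

**Proposition 2.5.** *For fixed $a>0$, we have $w(Z_a)/w_*\to1$ in probability.*

*Proof.* Let $g$ be an independent standard Gaussian vector, and put $h(a):=h_{Z_a}(g)$. This function is continuous, nondecreasing and concave on $[0,\infty)$, and $h(0)=0$. By the Poincaré inequality,
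$$
\mathbb E(h(r)-w(Z_r))^2\le\mathbb ER(Z_r)^2=o(d^2).
$$
Consequently,
$$
h(r)/d\Rightarrow2\sqrt{\mathcal E/\pi},\qquad\mathbb Eh(r)^2/d^2\to4/\pi. \tag{2.13}
$$

Next we find the exact law of $h'(r)$. Let $F\ge0$ be measurable. Give each pair consisting of a cell and one of its contacts the weight $F(\theta)$, where $\theta$ is the barycentric coordinate of that contact. The mean weight per cell is $\mathbb E\sum_iF(\theta_i)$.

Deleting the contact from $\eta$ produces a cell of larger depth. Conversely, an added constraint is a contact precisely when it lowers the depth and leaves it positive. By stationarity, we may attach the weight to the centre of the deeper cell. The Mecke formula then gives
$$
\mathbb E\sum_iF(\theta_i)=\mathbb E\int_{\mathbb R}F(\theta(t))\,\mathbf 1\{0<b(t)<r\}\,{\rm d}t.
$$
Here $b(t)$ is the depth after adding $\langle-g,x\rangle\le t$ to the constraints of $Z_r$, and $\theta(t)$ is the barycentric coordinate of the new contact. The two orientations of a hyperplane cancel the factor $\frac12$ in the intensity of $\eta$.

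The depth is the average of the right-hand sides of the contacts, weighted by their barycentric coordinates. Hence $\theta(t)=b'(t)$ for almost every $t$ in the range of integration. Also, for $0<a<r$, we have $b(t)=r-a$ exactly when $t=r-a-h(a)$. Changing variables and using $\mathbb P[r>a]=e^{-a}$, we obtain
$$
\mathbb E\sum_iF(\theta_i)=\mathbb E\Big[(1+h'(r))\,F\Big(\frac1{1+h'(r)}\Big)\Big].
$$
Thus $1/(1+h'(r))$ has the law of a coordinate $\theta_i$ selected with probability $\theta_i$. The size-biased version of $|\xi|$ has the law of $\sqrt{2\mathcal E}$. Lemma 2.1(b), the law of large numbers and (2.1) therefore give
$$
h'(r)/d\Rightarrow(\pi\mathcal E)^{-1/2}. \tag{2.14}
$$

Put $X:=\frac\pi{2d^2}h(r)h'(r)\ge0$. Since $r$ is exponential and independent of $h$, Tonelli's theorem gives
$$
\mathbb EX=\frac\pi{4d^2}\,\mathbb Eh(r)^2\to1.
$$
By (2.13) and (2.14), every subsequential limit of $X$ has the form $X_\infty=\sqrt{\mathcal E'/\mathcal E''}$. Here $\mathcal E'$ and $\mathcal E''$ are standard exponential, possibly dependent. So $\mathbb E\log X_\infty=0$, while $\mathbb EX_\infty\le1$ by Fatou's lemma. Strict concavity of the logarithm forces $X_\infty=1$.

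Hence $X\to1$ in probability. Since the means converge, the convergence also holds in $L^1$:
$$
\int_0^\infty e^{-a}\,\mathbb E\Big|\frac\pi{4d^2}(h^2)'(a)-1\Big|\,{\rm d}a\to0.
$$
Integrating from $0$ to $a$ gives $\frac\pi{4d^2}h(a)^2\to a$ in $L^1$ for every fixed $a$. So $h(a)/w_*\to1$ in $L^2$. Taking the expectation over $g$ completes the proof. $\square$

### 2.5. Proofs of Theorem 1.1 and Corollary 1.2

Part (a) of the theorem follows from (2.10), (2.4) and Proposition 2.5. The upper bound in (b) follows from (2.9).

For the lower bound, let $1\le k\le d/2$ be an integer. The Paley–Zygmund inequality for $w(Z_r)^k$, together with (2.12), gives
$$
\mathbb P[w(Z_r)\ge cd\sqrt k]\ge e^{-Ck}.
$$
Apply (2.9) with $s$ a sufficiently large constant multiple of $k$. With probability at least $\frac12e^{-Ck}$, we then have both $w(Z_r)\ge cd\sqrt k$ and $R(Z_r)\le C(kd^2)^{1/3}$. On this event, (2.4) gives $\log f_0(Z_r)\ge c'(kd^2)^{1/3}$ with an absolute constant $c'>0$. Taking $k=\lceil t^3/(c'^3d^2)\rceil$ for $t>0$ completes the proof of Theorem 1.1.

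We turn to the corollary. By (2.9), all moments of $d^{-2/3}\log f_0(Z_r)$ are bounded in $d$. By Theorem 1.1(a), every subsequential limit lies stochastically between $c\mathcal E^{1/3}$ and $C\mathcal E^{1/3}$. It is therefore nonnegative and non-degenerate. This gives the orders of the mean and the standard deviation. By the convergence of types theorem, any non-degenerate limit under an affine normalization is supported on a half-line, so it is not normal.

By (2.9), the variables $\frac1d\log f_0(Z_r)$ are exponentially tight at speed $d$. This implies the existence of subsequential large deviation principles [5, Lemma 4.1.23]. The bounds on $\mathcal I$ follow by applying such a principle to $[x,\infty)$ and $(x/2,\infty)$ and comparing with Theorem 1.1(b). $\square$

### 2.6. Proof of Theorem 1.3

Fix $a>0$, and let $\rho_q$ refer to $Z_a$. We will use the identity
$$
p_jw_*^j=\frac{d^ja^{j/2}}{\Gamma(1+j/2)}. \tag{2.15}
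$$
The first lemma says that $O(M)$ outer hyperplanes nearly determine the width.

**Lemma 2.6.** *For every $\varepsilon>0$ there is $L\ge C_1$, independent of $a$, such that $w(Z_a^{LM})\le(1+\varepsilon)w_*$ w.h.p.*

*Proof.* Put $P:=Z_a^{LM}$, and let $\kappa\in(0,\frac12)$. With $\xi$ standard normal, the Poisson sum
$$
\sum_{t_j>LM}\mathbb E_\xi(T\xi-t_j)_+^2
$$
has mean $T^3\int_{L/C_1}^\infty\mathbb E(\xi-t)_+^2\,{\rm d}t$ and variance $O(T^5)$. Choose $L=L(\kappa)$ so large that w.h.p. the sum is at most $\kappa^2M^3/4$. W.h.p. we also have $R(P)\le T$ and $w(P)\ge M^{3/2}$. Condition on $P$ and the $t_j$ with these properties, and on an independent standard Gaussian vector $g$.

Let $x^*$ maximize $\langle g,\cdot\rangle$ on $P$, and put $K:=(1-\kappa)x^*+\kappa P\subset P$. Write any finite set of the remaining constraints as $Gx\le\tau$. By separation, they have a solution in $K$ if
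$$
D:=\min_{y\ge0,\ |y|=1}\big(h_K(-G^\top y)+\langle\tau,y\rangle\big)\ge0.
$$
Lemma 2.3, now with $\xi$ a Gaussian vector, gives
$$
\mathbb ED\ge\kappa w(P)-\mathbb E|(\tau+T\xi)_-|\ge\kappa M^{3/2}/2.
$$
By Chebyshev's inequality, $\mathbb P[D<0]\le C/(\kappa^2M)$, uniformly over the finite set. Compactness shows that $K\cap Z_a\ne\varnothing$ w.h.p. In that case,
$$
h_{Z_a}(g)\ge(1-\kappa)h_P(g)-\kappa h_P(-g).
$$
As a function of $g$, each of these support values has variance at most $T^2=o(M^3)$. Hence w.h.p. $w(Z_a)\ge(1-2\kappa)w(P)-o(M^{3/2})$. Choose $\kappa$ small and apply Proposition 2.5. $\square$

Let $Q_j$ be the number of $j$-element sets of outer hyperplanes with a common point in $Z_a$. Thus $Q_0=1$.

**Lemma 2.7.** *Let $0<\varepsilon<\frac13$ and $1\le j=j(d)\le\varepsilon^2M/(16C_1^2)$. Then w.h.p.*
$$
Q_j\ge(1-o(1))\,\frac{p_j}{j!}\big((1-3\varepsilon)w_*\big)^j.
$$

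*Proof.* The assumption gives $T\sqrt j\le\varepsilon w_*/4$. Put $i_0:=\lceil2T\rceil$. Let $\mathcal F$ be the family of index sets $\{i_1<\dots<i_j\}$ with $i_1>i_0$ and $\sum_ki_k^2\le(1-2\varepsilon)^2w_*^2$.

Map a point $x$ with $0\le x_1\le\dots\le x_j$ to the indices $i_k=\lfloor x_k\rfloor+i_0+k$. This increases the Euclidean norm by at most $(i_0+j)\sqrt j\le\varepsilon w_*$, and every fibre has volume at most $1$. Therefore
$$
|\mathcal F|\ge\frac{p_j}{j!}\big((1-3\varepsilon)w_*\big)^j.
$$

By the strong law of large numbers, w.h.p. $T<t_i\le(1+\varepsilon)i-a$ for all $i>i_0$. Condition on such a sequence $(t_i)$. For $J\in\mathcal F$, the vector $\tau_J:=(a+t_i)_{i\in J}$ has length at most $(1-\varepsilon)w_*$.

Let $P_J$ be obtained from $Z_a$ by deleting the constraints in $J$. It is independent of the matrix $G_J$ with rows $g_i$, $i\in J$, and $Z_a\subset P_J\subset Z_a^T$. So, on a single event of probability $1-o(1)$, all $J\in\mathcal F$ satisfy
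$$
R(P_J)\le T,\qquad w(P_J)\ge(1-\varepsilon/4)w_*.
$$
Given $P_J$ with these properties, apply Lemma 2.3 with $\mathcal Y=\mathbb S^{j-1}$ and $\tau=-\tau_J$. It gives $\mathbb ED\ge\varepsilon w_*/2$. Hence $\tau_J\in G_JP_J$ outside conditional probability $C/(\varepsilon^2M)$. This inclusion says that the hyperplanes in $J$ meet in $Z_a$. By Markov's inequality, w.h.p. it holds for a proportion $1-o(1)$ of $\mathcal F$. $\square$

*Lower bound.* Let $q\le d/2$. If $j$ outer hyperplanes meet in $Z_a$, they contain a common vertex of $Z_a$. By (2.10), this vertex lies on at least $n_1:=d-\lfloor T\rfloor$ contact hyperplanes. Adding any $q-j$ of them defines a face of codimension $q$. All these faces are distinct by general position. Thus w.h.p.
$$
\rho_q\ge\binom{d+1}q^{-1}\sum_{j=0}^q\binom{n_1}{q-j}Q_j\ge e^{-CMq/d}\sum_{j=0}^q\binom qj\frac{j!\,Q_j}{d^j}. \tag{2.16}
$$

*Proof of (a).* For fixed $q$, (2.15), (2.16) and Lemma 2.7 give $(\varphi_q(a)-\rho_q)_+\to0$ in probability. Now take $a=r$. By dominated convergence, $\mathbb E(\varphi_q(r)-\rho_q)_+\to0$. On the other hand, (1.1) gives
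$$
\mathbb E\rho_q\to2^q=\mathbb E\varphi_q(r).
$$
Hence $\rho_q-\varphi_q(r)\to0$ in $L^1$.

*Proof of (b).* Return to fixed $a$. Let $q\to\infty$ with $q\le\delta d$, where $\delta\le\frac12$, and put $j_*:=(2aq^2)^{1/3}$. The bounds $\binom qj\le(eq/j)^j$ and $\Gamma(1+j/2)\ge(j/(2e))^{j/2}$ give
$$
\binom qj\frac{a^{j/2}}{\Gamma(1+j/2)}\le\Big(\frac{ej_*}j\Big)^{3j/2}\le e^{3j_*/2}. \tag{2.17}
$$
For $j=\lfloor j_*\rfloor$, Stirling's formula shows that the left-hand side is $e^{(3/2+o(1))j_*}$.

Note that $j_*\le2\delta^{2/3}M$ and $Mq/d\le\delta^{1/3}j_*$. For small $\delta$, Lemma 2.7 therefore applies to $j=\lfloor j_*\rfloor$. Keeping only this term in (2.16), we find that w.h.p.
$$
\frac{\log\rho_q}{j_*}\ge\frac32+\log(1-3\varepsilon)-C\delta^{1/3}-o(1).
$$

For the upper bound, take $L$ from Lemma 2.6 and condition on the constraints defining $P=Z_a^{LM}$. W.h.p. their number $n$ is at most $d+1+2LM$, and $w(P)\le(1+\varepsilon)w_*$. Every face of $Z_a$ of codimension $q$ is determined by $q-j$ of these constraints and $j$ further hyperplanes meeting in $P$, for some $j$. By (2.3) and (2.15), the conditional mean of $\rho_q$ is at most
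$$
\binom{d+1}q^{-1}\sum_{j=0}^q\binom n{q-j}\frac{p_jw(P)^j}{j!}\le e^{4LMq/d}\,\varphi_q\Big(\frac{(1+\varepsilon)^2a}{(1-\delta)^2}\Big).
$$
Here we used $\binom n{q-j}\le\binom nq\binom qj\,j!\,(d-q)^{-j}$. By Markov's inequality, $\rho_q$ exceeds $q$ times this bound with conditional probability at most $1/q$. Using (2.17), we get w.h.p.
$$
\frac{\log\rho_q}{j_*}\le\frac32\Big(\frac{1+\varepsilon}{1-\delta}\Big)^{2/3}+4L\delta^{1/3}+o(1).
$$
Choose first $\varepsilon$ and then $\delta$ small. Neither choice depends on $a$, so (b) follows.

*Proof of (c).* Fix the $\delta$ given by (b) for $\varepsilon=\frac12$. Only $q>\delta d$ remains to be treated. In a simple polytope, each $(k-1)$-face lies in exactly $d-k+1$ faces of dimension $k$, and each $k$-face has at least $k+1$ facets. So
$$
(d-k+1)f_{k-1}\ge(k+1)f_k,
$$
which means that $\rho_q$ is nondecreasing in $q$. Hence $\rho_{\lfloor\delta d\rfloor}\le\rho_q\le f_0(Z_a)$, and the claim follows from (b) and (2.10). $\square$

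### 2.7. Proof of Theorem 1.5

The mean width of $\frac{\mu_d}2Z_a$ equals $w(Z_a)$, so Proposition 2.5 gives its limit. Since $0\in Z_a$, the diameter of $Z_a$ lies between $R(Z_a)$ and $2R(Z_a)$. By (2.10), (2.4) and Proposition 2.5, w.h.p. $cM\le R(Z_a)\le CM$. This proves the diameter bounds.

For the volume, we first compute that of $S_a$. Use the formula for the volume of $\Sigma$ from the proof of Proposition 2.4, the law of large numbers, and $\mathbb E\log|\xi|=-(\gamma+\log2)/2$. Also, $|\det Y|$ is distributed as a product of independent variables $\chi_3,\dots,\chi_{d+2}$. In probability, therefore,
$$
\operatorname{vol}(\Sigma)^{1/d}\to\frac{2a}{\sqrt\pi}e^{1+\gamma/2},\qquad\frac{|\det Y|^{1/d}}{\sqrt d}\to e^{-1/2}.
$$
So $\frac{\mu_d}2S_a$ has the asserted volume asymptotics. It remains to show that $\operatorname{vol}(Z_a)^{1/d}/\operatorname{vol}(S_a)^{1/d}\to1$ in probability.

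*Truncation.* Put $K:=\{u\in YS_a:|u|\le d^{3/5}\}$. This set depends only on $\lambda$. We claim that w.h.p.
$$
\operatorname{vol}(K)\ge e^{-o(d)}\operatorname{vol}(\Sigma). \tag{2.18}
$$
A uniform point of $\Sigma$ has coordinates $s_i=a\Lambda e_i/(\lambda_i\sum_le_l)$, with independent standard exponential variables $e_i$. W.h.p. we have $\Lambda\le d^2$, all $\lambda_i\ge1/d$, and at most $d^{0.95}$ indices satisfy $\lambda_i\le d^{0.95}$.

Require $e_i\le\lambda_i/d$ for these indices. Over the other indices, require $\sum e_i\ge d/2$ and $\sum e_i^2\le3d$. These requirements have joint probability $e^{-o(d)}$ and imply $|a\mathbf 1-s|=O(d^{0.55})$. This proves (2.18). By Urysohn's inequality, it also follows that $w(K)\ge cad$ w.h.p.

*Avoiding the outer hyperplanes.* Let $k=\lceil d^{3/4}\rceil$ and $L_0:=\{x:x_1=\dots=x_k=0\}$. Consider the ellipsoid
$$
B:=\{x\in L_0:|Yx|\le d^{3/5}\}.
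$$
The compression $W$ of $Y^\top Y$ to $L_0$ is Wishart with $d+2$ degrees of freedom, so $\mathbb E\operatorname{tr}W^{-1}=(d-k)/(k+1)$. Consequently $\mathbb Ew(B)\le d^{3/5}\sqrt{d/k}=o(k)$. Hence w.h.p. at most $k$ outer hyperplanes meet $B$.

Let $L_1$ consist of the vectors in $L_0$ orthogonal to the normals of these hyperplanes, and put $H:=YL_1$. Then w.h.p. $H$ has codimension at most $2k$ in $\lambda^\perp$, and
$$
K\cap H\subset YZ_a.
$$
The space $L_1$ depends on $Y$ only through $Y^\top Y$. Given $\lambda$ and $\dim H$, the subspace $H$ is therefore uniformly distributed.

*The section $K\cap H$ is large.* Let $\bar u$ be the centroid of $K$, and fix $\kappa\in(0,1)$. Represent $H$ as the kernel of a Gaussian matrix. Since $d^{3/5}\sqrt{2k}=o(d)$, Lemma 2.3 with $\tau=0$ shows that w.h.p. $H$ meets $(1-\kappa)\bar u+\kappa K$. By convexity, $K\cap H$ then contains a translate of $(1-\kappa)(K\cap(\bar u+H))$.

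Spingarn's inequality [19] (see also [15]) states that
$$
\operatorname{vol}(K)\le\operatorname{vol}(K\cap(\bar u+H))\cdot\operatorname{vol}(K|H^\perp),
$$
where $K|H^\perp$ is the orthogonal projection and each volume is taken in the appropriate dimension. The last factor is at most $d^{O(k)}=e^{o(d)}$.

Finally, $\mathbb E\operatorname{tr}(Y^\top Y)^{-1}=d$. Together with the inradius bound in Lemma 2.1, this shows that w.h.p. $YZ_a$ contains the centred ball of radius $d^{-2}$. It then contains the sum of $(1-1/d)(K\cap H)$ and the ball of radius $d^{-3}$ in $H^\perp$. By (2.18), w.h.p.
$$
\operatorname{vol}(YZ_a)\ge d^{-O(k)}\operatorname{vol}(K\cap H)\ge(1-\kappa)^de^{-o(d)}\operatorname{vol}(YS_a).
$$
Letting $\kappa\downarrow0$ completes the proof. $\square$
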